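\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\ms}[1]{\|#1\|_\gamma}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\T}{\mathsf{T}}
\newcommand{\SR}{\textsc{Sparse Regression}}
\newcommand{\NSR}{\textsc{Noisy Sparse Regression}}

\begin{document}
\title{Variable Selection is Hard Within Nearly Linear Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
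\maketitle

\begin{abstract}
Let $B$ be an $m\times p$ Boolean matrix, and suppose that the all-ones vector $\be$ is a linear combination of $k$ of its columns. We prove that, for every $\delta>0$, it is NP-hard to find an $\bx$ with at most $k\cdot p^{1-\delta}$ nonzeros and $\|B\bx-\be\|^2\le(1-\delta)m$. Neither $\delta$ can be removed: all $p$ columns give error $0$, and no columns give error $m$. If the hidden combination has 0--1 coefficients, a greedy algorithm achieves error $m/g$ with $kg$ columns. We show that, for $g=p^\theta$ and every $0<\theta<1$, achieving error $m/g^{1+\delta}$ is NP-hard. Both lower bounds carry over to noisy data.

Foster, Karloff, and Thaler obtained the factor $2^{\log^{1-\delta}p}$ under a quasipolynomial-time assumption, and a small power of $p$ under a form of the Projection Games Conjecture. Our reductions are deterministic and use no PCP.
\end{abstract}

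\section{Introduction}

Suppose that a response vector is explained perfectly by $k$ of the $p$ variables in a regression. An efficient algorithm may be unable to find those variables, so we let it use many more than $k$ and ask only for a rough fit. How much of the response can it explain? We show that, in the worst case, it can explain almost nothing, even with $p^{1-\delta}$ times as many variables as it needs.

We use the formulation of Foster, Karloff, and Thaler \cite{FKT}. Write $\be$ for the all-ones vector, $\|\cdot\|$ for the Euclidean norm, and $\|\bx\|_0$ for the number of nonzeros of $\bx$. The problem $(g,h)$-\SR\ is the following.
\begin{itemize}
\item Given: a Boolean $m\times p$ matrix $B$ and an integer $k\ge1$, with the promise that $B\bx^*=\be$ for some $\bx^*\in\R^p$ with $\|\bx^*\|_0\le k$.
\item Goal: find $\bx\in\R^p$ with $\|\bx\|_0\le k\cdot g(p)$ and $\|B\bx-\be\|^2\le h(m,p)$.
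\end{itemize}
We call the problem \emph{NP-hard} if a deterministic polynomial-time reduction maps satisfiable 3CNF formulas to inputs that keep the promise, and unsatisfiable formulas to inputs on which no $\bx$ meets the goal. Any algorithm for the problem then decides 3SAT, since we can run it under a clock and test its output.

Gaussian elimination solves the case $g=p$, $h=0$, and the zero vector solves the case $h=m$. As a warmup, we recall what lies between these extremes when $\bx^*$ is nonnegative. The argument is the classical analysis of orthogonal matching pursuit \cite{DT}.

\begin{theorem}\label{thm:greedy}
On inputs that have a nonnegative $\bx^*$, $(g,m/g)$-\SR\ is solvable in polynomial time for every $g\ge1$.
\end{theorem}
\begin{proof}
Discard zero columns, and let $\br_t$ be the least-squares residual after $t$ columns have been chosen. Choose next the column $\bb_j$ that maximizes $|\langle\br_t,\bb_j\rangle|/\|\bb_j\|$, and call the maximum $\lambda_t$. Since $B$ and $\bx^*$ are nonnegative, $\sum_j (x_j^*)^2\|\bb_j\|^2\le m$. Hence
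$\|\br_t\|^2=\langle\br_t,\be\rangle\le\lambda_t\sum_jx_j^*\|\bb_j\|\le\lambda_t\sqrt{km}$.
Also $\|\br_{t+1}\|^2\le\|\br_t\|^2-\lambda_t^2$. So $a_t=\|\br_t\|^2/(km)$ satisfies $a_0\le 1$ and $a_{t+1}\le a_t(1-a_t)$, which gives $a_t\le1/(t+1)$. Take $t=\lfloor kg\rfloor$.
\end{proof}

Our main result is that, for general $\bx^*$, one cannot do much better than the two trivial algorithms.

\begin{theorem}\label{thm:main}
For every $0<\delta<1$ there is a $\delta'>0$ such that $(g,h)$-\SR\ is NP-hard for
\[
g(p)=p^{1-\delta},\qquad h(m,p)=(1-p^{-\delta'})\,m .
\]
In particular, it is NP-hard for $h=(1-\delta)m$. This holds even if $\bx^*$ is promised to have integer entries of absolute value at most $p^2$.
\end{theorem}

For Boolean $\bx^*$, we show that the tradeoff of Theorem~\ref{thm:greedy} has the best possible exponent throughout its range.

\begin{theorem}\label{thm:boolean}
For every $0<\theta<1$ and $\delta>0$, $(p^\theta,\,m/p^{\theta+\delta})$-\SR\ is NP-hard, even if $\bx^*$ is promised to lie in $\{0,1\}^p$.
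\end{theorem}

The error bound in \cite{FKT} is $h=p^{C_1}m^{1-C_2}$, for arbitrary positive constants $C_1,C_2$. Both of our theorems imply hardness for this $h$, with $g=p^{1-\delta}$. Indeed, stacking copies of $B$ changes neither $p$ nor the ratio $\|B\bx-\be\|^2/m$, and polynomially many copies make $p^{C_1}m^{-C_2}$ smaller than any given inverse polynomial in $p$.

The statistical version, $(g,h)$-\NSR, is also from \cite{FKT}.
\begin{itemize}
\item Given: $B$ and $k$ as above, and $\by=B\bx^*+\boldsymbol{\eps}$, where the entries of $\boldsymbol{\eps}$ are independent $N(0,1)$ variables.
\item Goal: find $\bx$ with $\|\bx\|_0\le k\cdot g(p)$ and $\E\|B(\bx-\bx^*)\|^2\le h(m,p)$.
\end{itemize}

\begin{theorem}\label{thm:noisy}
Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$, and let $0<\delta,\theta<1$. No randomized polynomial-time algorithm solves $(p^{1-\delta},(1-\delta)m)$-\NSR. Nor does one solve $(p^\theta,m/p^{\theta+\delta})$-\NSR, even for Boolean $\bx^*$.
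\end{theorem}

\paragraph{Importance and Prior Work.}
Practical selection procedures, such as stepwise regression and the LASSO, routinely return extra variables and an imperfect fit. A lower bound that speaks to them has to allow both. Natarajan \cite{Nat} proved that finding the sparsest solution is NP-hard. Amaldi and Kann \cite{AK}, building on Arora et al.\ \cite{ABSS}, ruled out $g=2^{\log^{1-\delta}p}$ when $h=0$, under a quasipolynomial-time assumption.

The closest earlier results are those of Foster, Karloff, and Thaler \cite{FKT}. For $h=p^{C_1}m^{1-C_2}$, they rule out $g=2^{\Omega(\log^{1-\delta}p)}$ unless NP has randomized quasipolynomial-time algorithms. They rule out $g=p^{c}$, for some $c>0$, if $\mathrm{NP}\not\subseteq\mathrm{BPP}$ and a biregular form of the Projection Games Conjecture holds. Our theorems imply both statements, remove the conjecture, and raise $c$ to $1-\delta$. We know of no intervening improvement for this problem. Later lower bounds concern other parameters. For example, Lin, Mirrokni, and Woodruff \cite{LMW} bound the sparsity in terms of the restricted condition number, assuming the Small-Set Expansion Hypothesis.

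Much more is known about \emph{exact} linear systems. Dinur, Kindler, Raz, and Safra \cite{DKRS} proved that the closest vector problem is NP-hard within $n^{c/\log\log n}$. In 2026, OpenAI \cite{OAI} obtained a polynomial factor for that problem and for the binary nearest codeword problem, and Song \cite{Song} raised the latter factor to $n^{1-\delta}$. Hair and Sahai \cite{HS} then obtained the factor $n^{1-\delta}$ for the sparsest nonzero vector in the kernel of a matrix, over every field including $\R$. These theorems do not address approximate real solutions. An exact gap can be made to survive some error by scaling up the planted solution, so some bicriteria hardness may well be obtainable from them. The generic form of that argument needs exponentially large coefficients, however, because submatrices can have exponentially small singular values. What is new here is a nearly linear gap that survives inverse-polynomial error, with a Boolean planted solution and the optimal error exponent.

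Several of our tools are borrowed. Signed combinations of local labels, and a recursion of depth $O(\log\log n)$, come from \cite{DKRS}. Hair and Sahai \cite[Section 2]{HS} separate such labels with a lossless expander, and decode by following unique matches from a table with nearly the largest number of labels. Our decoding step is a real-valued relative of theirs. The expanders we use are those of Guruswami, Umans, and Vadhan \cite{GUV}. Lemma~\ref{lem:iso}(a) adapts the $\ell_1$ isometry property of Berinde et al.\ \cite{BGIKS}, and alternating correction with pruning is a standard device in compressed sensing \cite{NT}.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:boolean}}

\subsection{Notation and Proof Outline}

Logarithms are to base 2. A vector is \emph{$\ell$-sparse} if it has at most $\ell$ nonzeros. Throughout, $\phi$ is a 3CNF formula with $n$ variables and at most $n$ clauses. By adding unused variables, we may assume this and also that $n$ exceeds any given constant.

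Nearly all of the work goes into the following proposition. The order of quantifiers matters: $c$ does not depend on $D$.

\begin{proposition}\label{prop:core}
For every rational $0<\alpha\le1$ there is an integer $c\ge1$ such that the following holds for every fixed integer $D\ge1$. Put $L=n^D$ and $\Gamma=n^cL^{1+\alpha}$. A deterministic polynomial-time algorithm maps $\phi$ to an integer $k\le n^c$ and a Boolean $m\times p$ matrix $B$, with $m,p\le\Gamma$, such that:
\begin{enumerate}
\item If $\phi$ is satisfiable, then $B\bx^*=\be$ for some $k$-sparse $\bx^*\in\{0,1\}^p$.
\item If $\phi$ is unsatisfiable, then $\|B\bx-\be\|^2>m/\Gamma$ for every $L$-sparse $\bx\in\R^p$.
\end{enumerate}
\end{proposition}

The second step turns an inverse-polynomial error into an error close to $m$. It is proved in Section~\ref{sec:amp}.

\begin{proposition}\label{prop:amp}
Let $J\ge1$ and $n\ge(J+1)^2$ be integers, and let $B$ be a Boolean $m\times p$ matrix. In time polynomial in $m,p,n$, one can construct a Boolean matrix $B'$ with $p+n(J+1)$ columns and $m'=(n+J+1)nm$ rows such that:
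\begin{enumerate}
\item If $B\bx=\be$ has a $k$-sparse Boolean solution, then $B'\bx'=\be$ has a $(k+n(J+1))$-sparse integer solution with entries of absolute value at most $(2n)^{J+1}$.
\item If $\|B\bx-\be\|^2\ge m/n^J$ for every $L$-sparse $\bx$, then $\|B'\bx'-\be\|^2\ge(1-17/\sqrt n)\,m'$ for every $L$-sparse $\bx'$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:boolean} assuming Propositions \ref{prop:core} and \ref{prop:amp}]
Given $\theta$ and $\delta$, put $\theta'=\min(1,\theta+\delta)$ and choose $\alpha$ with $(1+\alpha)\theta<\theta'$. Let $c$ be given by Proposition~\ref{prop:core}. For a large integer constant $P$, set $D=\lceil\theta P\rceil+c+1$. Then
\[
L\ge n^{c+1}\cdot n^{\theta P}\qquad\text{and}\qquad \Gamma=n^{c+(1+\alpha)D}\le\tfrac12\,n^{\theta'P}.
\]
For Theorem~\ref{thm:boolean}, append zero columns to $B$ until $p=n^P$. Then $kp^\theta\le L$ and $m/\Gamma\ge m/p^{\theta+\delta}$, as required.

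For Theorem~\ref{thm:main}, take $\theta=1-\delta$, so that $\Gamma\le n^P/2$. Apply Proposition~\ref{prop:amp} with $J=P$, and append zero columns until $p=n^P$. The new sparsity $k'=k+n(P+1)$ is at most $n^{c+1}$, so $k'p^{1-\delta}\le L$. The planted entries have absolute value at most $(2n)^{P+1}\le p^2$. Finally, $17/\sqrt n<p^{-\delta'}$ for $\delta'=1/(3P)$.
\end{proof}

\medskip\noindent\textbf{Proof Outline for Proposition \ref{prop:core}.}
A column of $B$ names a small space of $\F_2$-linear forms in the variables of $\phi$, together with values for those forms. A vector $\bx$ therefore puts a signed measure on the values of each such space. The rows say that these measures have total $1$ and consistent marginals. We want sparse, nearly consistent measures to be close to the marginals of one sparse measure on $\{0,1\}^n$.

We arrange this recursively. A gluing lemma replaces a space of dimension $d$ by $d^{O(1)}$ smaller spaces and multiplies the error by $O(d)$. While $d$ is large it drops to $d^{3/4}$, so these factors multiply to $n^{O(1)}$, with an exponent that does not depend on $L$. A second construction then brings the dimension down to about $(1+\alpha)\log L$.

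To tolerate error, we need a notion of size that is continuous and that drops whenever two atoms of a measure merge. The number of atoms fails the first requirement and the $\ell_1$ norm fails the second. The quantity $\sum_\sigma|\mu(\sigma)|^\gamma$, with $\gamma<1$, meets both. Taking $\gamma$ near 1 gives the sharp error exponent.

\subsection{Proof of Proposition \ref{prop:core}}

Fix $\alpha$ and $D$, and put
\[
\gamma=\frac{2}{2+\alpha},\qquad L=n^D,\qquad K=nL .
\]
All constants hidden by $O(\cdot)$ in this subsection depend on $\alpha$ alone. We assume that $n$ is large in terms of $\alpha$ and $D$.

\subsubsection{Preliminaries}

The only substantial result we import is the following consequence of \cite{GUV}. Appendix~\ref{app:guv} derives it. Expectations over an index are always uniform.

\begin{lemma}\label{lem:guv}
There is a constant $c_0=c_0(\alpha)$ with the following property. Let $a\ge1$ and $K'\ge2$ be integers, let $0<\eps\le1/2$ be rational, and put $T=a\lceil\log K'\rceil/\eps$. In time $T^{O(1)}$ one can construct at most $T^{c_0}$ linear maps $H_s:\F_2^a\to\F_2^b$, with $b\le(1+\alpha)\log K'+c_0\log T$, such that
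\[
\E_s|H_s(X)|\ge(1-\eps)|X|\qquad\text{whenever }X\subseteq\F_2^a\text{ and }|X|\le K'.
\]
\end{lemma}

We call $K'$ the \emph{capacity} of the maps and $\eps$ their \emph{error}. Set
\[
r=\lceil(1+\alpha)\log K+4c_0\log n\rceil+3 .
\]
Then $2^r\le n^{O(1)}L^{1+\alpha}$, and $r$ is logarithmic in $n$. We always use the lemma with $T\le n^4$, so maps of capacity $K$ have at most $r-3$ output bits.

\begin{definition}
A \emph{window} is a vector space $W$ of linear forms on $\F_2^n$. A \emph{value} of $W$ is a linear map $W\to\F_2$. A \emph{measure} on $W$ is a real function $\mu$ on its values. The \emph{atoms} of $\mu$ are the values where it is nonzero, and its \emph{mass} is
\[
\ms{\mu}=\sum_\sigma|\mu(\sigma)|^\gamma .
\]
For a window $V\subseteq W$, we write $\pi_V\sigma$ for the restriction of a value $\sigma$ to $V$. The \emph{marginal} $\pi_V\mu$ is given by $(\pi_V\mu)(\tau)=\sum_{\sigma:\,\pi_V\sigma=\tau}\mu(\sigma)$.
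\end{definition}

Mass satisfies the triangle inequality, and all distances between measures below are in mass. Taking a marginal increases neither the mass nor the number of atoms. We write $\spn{z}$ for the window spanned by the entries of an array $z$ of forms.

\begin{definition}
An indexed family $(V_s)$ of subwindows of $W$ is an \emph{$\eps$-hash family} of $W$ if $\E_s|\pi_{V_s}X|\ge(1-\eps)|X|$ for every set $X$ of at most $K$ values of $W$.
\end{definition}

Apply Lemma~\ref{lem:guv} to a vector of forms that spans $W$. This shows that if $\dim W\le d$ and $r\le d\le n$, then $W$ has an efficiently computable $\frac18$-hash family of $d^{O(1)}$ windows, each of dimension at most $r-3$.

We use the following observation twice. Consider maps of capacity $K$ and error $\eps$, either the $H_s$ or the restrictions $\pi_{V_s}$. List at most $K$ distinct points, with weights $w_1\ge w_2\ge\cdots\ge0$. Call a point \emph{late} for $s$ if an earlier point has the same image. Among the first $j$ points, the expected number of late ones is at most $\eps j$. Summation by parts gives
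\begin{equation}\label{eq:late}
\E_s\sum_{i\text{ late for }s}w_i\le\eps\sum_iw_i .
\end{equation}

\begin{lemma}\label{lem:parallel}
Let $W=W_0+\spn{f_1}+\dots+\spn{f_b}$, where each $f_l$ is a vector of $a$ forms. If the maps $H_s$ on $\F_2^a$ have capacity $K$ and error $\eps$, then the windows $W_0+\spn{H_sf_1}+\dots+\spn{H_sf_b}$ form a $b\eps$-hash family of $W$.
\end{lemma}
\begin{proof}
Let $X$ be a set of at most $K$ values. For each $l$, list the distinct vectors $\sigma(f_l)\in\F_2^a$ with $\sigma\in X$, weighted by their multiplicities. Remove $\sigma$ from $X$ if $\sigma(f_l)$ is late for some $l$. By \eqref{eq:late}, we remove at most $b\eps|X|$ values in expectation. Two remaining values with the same restriction agree on $W_0$ and on every $f_l$, so they are equal.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $(V_s)$ be an $\eps$-hash family of $W$, and let $\nu$ be a $K$-sparse measure on $W$.
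\begin{enumerate}
\item[(a)] $\E_s\ms{\pi_{V_s}\nu}\ge(1-2\eps)\ms{\nu}$.
\item[(b)] If $\eps\le1/8$ and every $\pi_{V_s}\nu$ is within $\beta$ of an $\ell$-sparse measure, then $\nu$ is within $4\beta/3$ of a $2\ell$-sparse measure.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<t\le\infty$, put $N_t(\mu)=\sum_\sigma\min(t,|\mu(\sigma)|^\gamma)$. This also satisfies the triangle inequality and does not increase under marginals. Order the atoms of $\nu$ by decreasing absolute value. Write $\nu=\nu'+\nu''$, where $\nu''$ carries the atoms that are late for $s$. The atoms of $\nu'$ have distinct restrictions, so
\[
N_t(\pi_{V_s}\nu)\ge N_t(\nu')-N_t(\nu'')=N_t(\nu)-2N_t(\nu'').
\]
By \eqref{eq:late}, $\E_sN_t(\pi_{V_s}\nu)\ge(1-2\eps)N_t(\nu)$. The case $t=\infty$ is (a).

For (b), we may assume that $\nu$ has more than $2\ell$ atoms. Let $t=|\nu(\sigma)|^\gamma$ for the atom $\sigma$ in position $2\ell$, and let $y$ be the mass of the atoms after it. Then $N_t(\nu)=2\ell t+y$ and $N_t(\pi_{V_s}\nu)\le\ell t+\beta$. Hence $\frac34(2\ell t+y)\le\ell t+\beta$, and $y\le4\beta/3$.
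\end{proof}

Let $Y\subseteq W$ be windows. The \emph{defect} over $Y$ of a measure $\mu$ on $W$ is $\ms{\mu}-\ms{\pi_Y\mu}\ge0$. A \emph{section} is a map $G$ that extends each value of $Y$ to a value of $W$. For a measure $\kappa$ on $Y$, let $G\kappa$ be the measure that puts $\kappa(\tau)$ on $G(\tau)$. It has the same mass and the same number of atoms as $\kappa$. The next lemma says that every measure of small defect is close to one of this form.

\begin{lemma}\label{lem:section}
Let $\mu$ be a measure on $W$ with defect at most $\beta$ over $Y$.
\begin{enumerate}
\item[(a)] Some section $G$ satisfies $\ms{\mu-G\pi_Y\mu}\le2\beta/(1-\gamma)$.
\item[(b)] Let $W=W_1+\dots+W_b$, where each $W_i$ contains $Y$. If $\mu'$ also has defect at most $\beta$ over $Y$, and $\ms{\pi_{W_i}(\mu-\mu')}\le\beta$ for all $i$, then $\ms{\mu-\mu'}=O(b\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
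(a) Let $G(\tau)$ be an extension of $\tau$ at which $|\mu|$ is largest, and let $\mu_0$ be the part of $\mu$ outside the image of $G$. For $y\ge t>0$, concavity gives $(y+t)^\gamma-y^\gamma\le\gamma ty^{\gamma-1}\le\gamma t^\gamma$. So if $t_1\ge t_2\ge\cdots$ are the numbers $|\mu(\sigma)|$ over the extensions $\sigma$ of $\tau$, then
\[
|(\pi_Y\mu)(\tau)|^\gamma\le\Big(\sum_it_i\Big)^\gamma\le t_1^\gamma+\gamma\sum_{i\ge2}t_i^\gamma .
\]
Summing over $\tau$ gives $(1-\gamma)\ms{\mu_0}\le\beta$. Finally, $\mu-G\pi_Y\mu=\mu_0-G\pi_Y\mu_0$.

(b) Put $\kappa=\pi_Y\mu$, and note that $\ms{\pi_Y\mu'-\kappa}\le\beta$. By (a), there are sections $G,G'$ such that $\mu$ and $\mu'$ are within $O(\beta)$ of $G\kappa$ and $G'\kappa$, respectively. Thus $\ms{\pi_{W_i}(G\kappa-G'\kappa)}=O(\beta)$. This mass equals $2\sum|\kappa(\tau)|^\gamma$, summed over those $\tau$ for which $G(\tau)$ and $G'(\tau)$ differ on $W_i$. Distinct values of $W$ differ on some $W_i$, so $\ms{G\kappa-G'\kappa}=O(b\beta)$.
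\end{proof}

\subsubsection{The Gluing Lemma}

\begin{definition}
An \emph{$(\ell,\eta)$-assignment} $\mu$ on a finite family $\cF$ of windows consists of an $\ell$-sparse measure $\mu_W$ on each $W\in\cF$, such that $\ms{\pi_V\mu_W-\mu_V}\le\eta$ whenever $V,W\in\cF$ and $V\subseteq W$. We put $M(\mu)=\max_{W\in\cF}\ms{\mu_W}$.
\end{definition}

If $\nu$ is an $\ell'$-sparse measure on a window containing all members of $\cF$, we write $\mu-\nu$ for $(\mu_W-\pi_W\nu)_{W\in\cF}$. This is an $(\ell+\ell',\eta)$-assignment, with the same $\eta$.

Suppose that $(V_s)$ is an $\eps$-hash family of $W$, that $V_s\subseteq W_s$, and that all these windows lie in $\cF$. By Lemma~\ref{lem:iso}(a), every $(K,\eta)$-assignment satisfies
\begin{equation}\label{eq:compare}
(1-2\eps)\ms{\mu_W}\le\E_s\ms{\mu_{W_s}}+2\eta .
\end{equation}

For an integer $d$ with $r+5\le d\le n$, define
\[
d^-=\begin{cases}\lfloor d^{3/4}\rfloor&\text{if }d\ge r^8,\\ d-\lfloor(d-r)/5\rfloor&\text{if }d<r^8.\end{cases}
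\]
In both cases $r+4\le d^-<d$.

\begin{lemma}[Gluing]\label{lem:glue}
Let $V\subseteq Z$ be windows with $\dim V\le r$ and $d^-<\dim Z\le d$. In polynomial time one can construct a family $\cF(Z,V)$ of $d^{O(1)}$ subwindows of $Z$, each of dimension at most $d^-$, with these properties.
\begin{enumerate}
\item It contains $V$, and it contains a $\frac18$-hash family of $Z$ that does not depend on $V$.
\item Let $\ell\le K/6$ and $\eta>0$. For every $(\ell,\eta)$-assignment $\mu$ on $\cF(Z,V)$, there is a $2\ell$-sparse measure $\nu$ on $Z$ with $M(\mu-\nu)=O(d\eta)$.
\end{enumerate}
\end{lemma}

The final bound does not involve $M(\mu)$. This is essential, since nothing limits the size of the entries of $\bx$. We first prove a weaker statement that does involve it.

\begin{sublemma}\label{sub:step}
Lemma~\ref{lem:glue} holds with property 2 replaced by the following. For $\ell\le K/6$ and every $(3\ell,\eta)$-assignment $\rho$ on $\cF(Z,V)$, there is a $3\ell$-sparse measure $\nu$ on $Z$ with
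\[
M(\rho-\nu)\le M(\rho)/10+O(d\eta).
\]
\end{sublemma}

\begin{proof}
There are two constructions. In each, we fix a small $\eps\le1/12$ at the end, and we abbreviate $M=M(\rho)$ and $\beta=\eps M+\eta$. The constants in our mass estimates do not depend on $\eps$.

\paragraph{Case 1: $d\ge r^8$.}
Put $a=\lceil\sqrt d\rceil$. Arrange a basis of $Z$, padded with zeros, in an $a\times a$ array $z$. Let $z_i$ be its $i$th row and $Z_i=\spn{z_i}$, so that $Z=Z_1\oplus\dots\oplus Z_a$. Choose forms $v_1,\dots,v_r$ that span $V$. Write $v_l=\sum_iv_{il}$ with $v_{il}\in Z_i$, and let $v$ be the $a\times r$ array $(v_{il})$.

Let $\eps=c'/a$ for a small constant $c'$. Take maps $H_s$ on $\F_2^a$ of capacity $K$ and error $\eps/(3r)$, written as $r\times a$ matrices. Here $T=O(dr^2)$, so there are $d^{O(1)}$ of them. The family $\cF(Z,V)$ consists of $V$ and the following windows, for all indices $s,t,u$ and all $1\le i\le a$:
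\begin{align*}
P_s&=\spn{zH_s^\T}, & R_s&=P_s+\spn{v}, & R_{s,t}&=R_s+R_t,\\
Q_{s,i}&=R_s+Z_i, & Q'_{s,t,i}&=R_s+\spn{z_iH_t^\T}, & C_u&=\spn{H_uz}+\spn{H_uv},
\end{align*}
\[
X_{s,t,u}=\spn{H_uzH_s^\T}+\spn{H_uzH_t^\T}+\spn{H_uv}.
\]
Each has dimension at most $3ar\le6d^{5/8}\le d^{3/4}$. Applying Lemma~\ref{lem:parallel} to the rows of $z$ shows that $(P_s)$ is a $\frac18$-hash family of $Z$. It does not depend on $V$. The same lemma gives three $\eps$-hash families.
\begin{itemize}
\item Hashing $z_i$ shows that $(Q'_{s,t,i})_t$ is one for $Q_{s,i}$. Moreover, $Q'_{s,t,i}\subseteq R_{s,t}$.
\item Hashing the $3r$ columns of $zH_s^\T$, $zH_t^\T$, and $v$ shows that $(X_{s,t,u})_u$ is one for $R_{s,t}$. Moreover, $X_{s,t,u}\subseteq C_u$.
\item Hashing the $r$ rows of $H_uz$ shows that $(X_{s,s,u})_s$ is one for $C_u$. Moreover, $X_{s,s,u}\subseteq R_s$.
\end{itemize}
Every member of the family lies in some $Q_{s,i}$, $R_{s,t}$, or $C_u$. At most three uses of \eqref{eq:compare} therefore show that every $(K,\eta)$-assignment $\mu$ satisfies
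\begin{equation}\label{eq:dom1}
(1-6\eps)M(\mu)\le\max_s\ms{\mu_{R_s}}+7\eta .
\end{equation}

\emph{Constructing $\nu$.} Fix $s$ maximizing $\ms{\rho_{R_s}}$, and put $Y=R_s$ and $\kappa=\rho_Y$. By \eqref{eq:dom1}, $\ms{\kappa}\ge M-O(\beta)$. Hence, for every member $W\supseteq Y$ of the family, $\rho_W$ has defect $O(\beta)$ over $Y$. Lemma~\ref{lem:section}(a) gives sections $G_i$ from $Y$ to $Q_{s,i}$ with
\[
\ms{\rho_{Q_{s,i}}-G_i\kappa}=O(\beta)\qquad(1\le i\le a).
\]
For a value $\tau$ of $Y$, let $G(\tau)$ be the value of $Z$ that agrees with $G_i(\tau)$ on $Z_i$ for every $i$. The window $Y$ is spanned by forms that each lie in a single $Z_i$, and on such a form $G(\tau)$ agrees with $\tau$. So $G$ is a section, and $G(\tau)$ restricts to $G_i(\tau)$ on all of $Q_{s,i}$. Put $\nu=G\kappa$. It is $3\ell$-sparse, and $\pi_{Q_{s,i}}\nu=G_i\kappa$.

\emph{Bounding $\rho-\nu$.} Fix any $t$ and put $W=R_{s,t}$. The windows $Q'_{s,t,i}$, $1\le i\le a$, contain $Y$ and span $W$. Since $Q'_{s,t,i}\subseteq Q_{s,i}$, the marginals of $\rho_W$ and of $\nu$ on each of them differ by $O(\beta)$. The defect of $\rho_W$ over $Y$ is $O(\beta)$, and that of $\pi_W\nu$ is zero. Lemma~\ref{lem:section}(b) gives $\ms{\rho_W-\pi_W\nu}=O(a\beta)$. Hence $\ms{\rho_{R_t}-\pi_{R_t}\nu}=O(a\beta)$ for every $t$. Now apply \eqref{eq:dom1} to the $(6\ell,\eta)$-assignment $\rho-\nu$. We get
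\[
M(\rho-\nu)=O(a\beta)=O(c'M+a\eta),
\]
and a small enough $c'$ finishes this case.

\paragraph{Case 2: $d<r^8$.}
Let $\Omega$ be the vector space of values of $Z$. Put $d'=\dim Z\ge r+5$ and $j=\lfloor(d'-r)/5\rfloor\ge1$. For a subspace $A\subseteq\Omega$, let $[A]$ be the window of all forms in $Z$ on which every element of $A$ vanishes. Its values are the elements of $\Omega/A$, and
\[
[A]\cap[A']=[A+A'],\qquad [A]+[A']=[A\cap A'].
\]
Let $\eps$ be a small constant, and take maps $H_s$ on $\Omega$ of capacity $4^jK$ and error $\eps$. Here $T=O(d^2)$, and the maps have at most $r+4j\le d'-j$ output bits. So we can choose a $j$-dimensional subspace $A_s\subseteq\ker H_s$ for each $s$. Choose also a $j$-dimensional $A_*$ with $V\subseteq[A_*]$. The family $\cF(Z,V)$ consists of
\[
V,\qquad [A_*],\qquad [A_*+A_s],\qquad [A_s+A_t+A_u]
\]
for all $s,t,u$, not necessarily distinct. Each has dimension at most $d'-j$. This is at most $d^-$, since $x-\lfloor(x-r)/5\rfloor$ is nondecreasing on the integers.

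Every subspace $A\subseteq\Omega$ of dimension at most $2j$ has two properties:
\begin{enumerate}
\item[(i)] $([A+A_u])_u$ is an $\eps$-hash family of $[A]$;
\item[(ii)] $\Pr_u[A\cap A_u\ne\{0\}]\le2\eps$.
\end{enumerate}
For (i), let $X\subseteq\Omega/A$ have size at most $K$, and let $\tilde X\subseteq\Omega$ be its preimage. Then $|\tilde X|=|X||A|\le4^jK$. The image of $\tilde X$ in $\Omega/A_u$ has at least $|H_u(\tilde X)|$ elements, and so its image in $\Omega/(A+A_u)$ has at least $|H_u(\tilde X)|/|A|$. Now average over $u$. For (ii), note that $A\cap A_u\ne\{0\}$ forces $|H_u(A)|\le|A|/2$.

With $A=\{0\}$, (i) supplies a hash family of $Z$ that does not depend on $V$. Every member of $\cF(Z,V)$ lies in $[A_*]$ or in some $[A_s]$. So by (i) and \eqref{eq:compare}, every $(K,\eta)$-assignment $\mu$ satisfies
\begin{equation}\label{eq:dom2}
(1-2\eps)M(\mu)\le\E_u\ms{\mu_{[A_u]}}+3\eta .
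\end{equation}

\emph{Constructing $\nu$.} Write $\rho_s$ for $\rho_{[A_s]}$. Fix $s$ maximizing $\ms{\rho_s}$, and call the maximum $M'\le M$. Let $\Delta(t,u)$ be the defect of $\rho_s$ over $[A_s+A_t+A_u]$. Two uses of (i) and Lemma~\ref{lem:iso}(a) give $\E_{t,u}\Delta(t,u)\le4\eps M$. By (ii) and Markov's inequality, we can fix $t$ such that
\[
A_s\cap A_t=\{0\}\qquad\text{and}\qquad\E_u\Delta(t,u)\le8\eps M .
\]
Put $Y=[A_s+A_t]$ and $\kappa=\pi_Y\rho_s$. Then $\ms{\kappa}\ge M'-\min_u\Delta(t,u)\ge M'-8\eps M$. Also $\ms{\pi_Y\rho_t-\kappa}\le2\eta$ and $\ms{\rho_t}\le M'$. So $\rho_s$ and $\rho_t$ both have defect $O(\beta)$ over $Y$. By Lemma~\ref{lem:section}(a), they are within $O(\beta)$ of $G_s\kappa$ and $G_t\kappa$ for some sections $G_s$ and $G_t$.

The windows $[A_s]$ and $[A_t]$ span $Z$ and intersect in $Y$. Hence $G_s(\tau)$ and $G_t(\tau)$ have a unique common extension $G(\tau)$ to $Z$. Put $\nu=G\kappa$. It is $3\ell$-sparse and has mass at most $M'$. Its marginals on $[A_s]$ and $[A_t]$ are within $O(\beta)$ of $\rho_s$ and $\rho_t$.

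\emph{Bounding $\rho-\nu$.} Suppose that $A_u\cap(A_s+A_t)=\{0\}$. The three subspaces are then independent, so $W=[A_u]$ is spanned by $W_1=[A_s+A_u]$ and $W_2=[A_t+A_u]$. Both contain $Y'=[A_s+A_t+A_u]$. The marginals of $\rho_u$ and $\nu$ differ by $O(\beta)$ on $W_1$, by comparison with $\rho_s$, and on $W_2$, by comparison with $\rho_t$. On $Y'$, both marginals are within $O(\beta)$ of $\pi_{Y'}\rho_s$, whose mass is $M'-\Delta(t,u)$. Since $\rho_u$ and $\pi_W\nu$ have mass at most $M'$, their defects over $Y'$ are at most $\Delta(t,u)+O(\beta)$. By Lemma~\ref{lem:section}(b),
\[
\ms{\rho_u-\pi_{[A_u]}\nu}=O(\Delta(t,u)+\beta).
\]
By (ii), at most a $2\eps$ fraction of the indices $u$ remain, and for those the left side is at most $2M$. Its average over all $u$ is therefore $O(\beta)$. Applying \eqref{eq:dom2} to $\rho-\nu$ gives $M(\rho-\nu)=O(\eps M+\eta)$. A small enough $\eps$ finishes the proof.
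\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
Use the family from Sublemma~\ref{sub:step}. Let $M^*$ be the infimum of $M(\mu-\nu)$ over all $2\ell$-sparse $\nu$. It is finite. For any such $\nu$, the sublemma applies to $\rho=\mu-\nu$ and yields a $5\ell$-sparse measure $\nu_1$ with
\[
M(\mu-\nu_1)\le M(\mu-\nu)/10+O(d\eta).
\]
On every window of the hash family of $Z$, the marginal of $\nu_1$ is within $M(\mu-\nu_1)$ of an $\ell$-sparse measure, namely the one given by $\mu$. By Lemma~\ref{lem:iso}(b), $\nu_1$ is within $\frac43M(\mu-\nu_1)$ of a $2\ell$-sparse measure. Therefore
\[
M^*\le\tfrac73M(\mu-\nu_1)\le\tfrac7{30}M(\mu-\nu)+O(d\eta).
\]
Taking the infimum over $\nu$ gives $M^*=O(d\eta)$. Now choose $\nu$ with $M(\mu-\nu)\le M^*+\eta$.
\end{proof}

\subsubsection{Full Proof of Proposition \ref{prop:core}}

\begin{definition}
A \emph{link} is a pair $(W,V)$ of windows with $V\subseteq W$ and $\dim V\le r$. A \emph{system} $\cS$ is a set of links. Its \emph{width} is the largest dimension of a window occurring in it. An \emph{$(\ell,\eta)$-solution} of $\cS$ gives each of its windows $W$ an $\ell$-sparse measure $\mu_W$, such that $\ms{\pi_V\mu_W-\mu_V}\le\eta$ for every link $(W,V)$.
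\end{definition}

\begin{lemma}\label{lem:round}
Let $\cS$ have width at most $d$, where $r+5\le d\le n$. In polynomial time one can construct a system $\cS^-$ of width at most $d^-$, with $|\cS^-|\le d^{O(1)}|\cS|$, that contains every window of $\cS$ of dimension at most $d^-$. For $\ell\le K/6$ and $\eta>0$, every $(\ell,\eta)$-solution of $\cS^-$ agrees on those windows with some $(2\ell,O(d\eta))$-solution of $\cS$.
\end{lemma}
\begin{proof}
Keep each link $(W,V)$ with $\dim W\le d^-$. Replace each other link $(Z,V)$ as follows. For every pair $W'\subseteq W$ of members of $\cF(Z,V)$, including equal ones, take a $\frac18$-hash family $(U_s)$ of $W'$ consisting of $d^{O(1)}$ windows of dimension at most $r$. Add the links $(W,U_s)$ and $(W',U_s)$ for all $s$. The claims about width, size, and retained windows follow.

Let $\mu$ be an $(\ell,\eta)$-solution of $\cS^-$. For $W'\subseteq W$ as above, the $2\ell$-sparse measure $\pi_{W'}\mu_W-\mu_{W'}$ has marginal of mass at most $2\eta$ on each $U_s$. By Lemma~\ref{lem:iso}(a), its own mass is at most $3\eta$. So $\mu$ is an $(\ell,3\eta)$-assignment on $\cF(Z,V)$, and Lemma~\ref{lem:glue} gives a $2\ell$-sparse measure $\nu_{Z,V}$ on $Z$.

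For two links $(Z,V)$ and $(Z,V')$, the marginals of $\nu_{Z,V}$ and $\nu_{Z,V'}$ differ by $O(d\eta)$ on each window of the common hash family of $Z$. By Lemma~\ref{lem:iso}(a) again, $\ms{\nu_{Z,V}-\nu_{Z,V'}}=O(d\eta)$. So we may take any one of these measures as $\mu_Z$, and every link $(Z,V)$ holds with error $O(d\eta)$.
\end{proof}

\medskip\noindent\textbf{Construction of the system.}
Let $Z_0$ be the window of all forms. Its values are the truth assignments. Let $(U_s)$ be a $\frac18$-hash family of $Z_0$ with $n^{O(1)}$ members, each of dimension at most $r-3$. For a clause $\psi$, let $U_{\psi,s}$ be spanned by $U_s$ and the variables of $\psi$. For each $\psi$, the family $(U_{\psi,s})_s$ is again a $\frac18$-hash family of $Z_0$.

Start with the links $(Z_0,U_{\psi,s})$. Apply Lemma~\ref{lem:round} with $d_0=n$ and $d_{i+1}=d_i^-$, until the width is at most $r+4$. Call the result $\cS$.

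While $d_i\ge r^8$ we have $d_i\le n^{(3/4)^i}$. There are $O(\log\log n)$ such rounds, and the product of their $d_i$ is at most $n^4$. In each later round, $d_i-r$ loses at least a ninth of its value. So there are $O(\log r)$ later rounds, and the product of their $d_i$ is $r^{O(\log r)}\le n$. Consequently $|\cS|\le n^{O(1)}$, and the error grows by a factor of $n^{O(1)}$ in total. The sparsity doubles $O(\log\log n)$ times, so starting from $L$ it stays below $nL/6=K/6$.

Every $U_{\psi,s}$ is a window of $\cS$. We have shown that there is a constant $c_1=c_1(\alpha)$ with the following property. For $\eta>0$ and every $(L,\eta)$-solution $\mu$ of $\cS$, some $K$-sparse measure $\nu$ on truth assignments satisfies
\begin{equation}\label{eq:global}
\ms{\pi_{U_{\psi,s}}\nu-\mu_{U_{\psi,s}}}\le n^{c_1}\eta\qquad\text{for all }\psi\text{ and }s.
\end{equation}

\medskip\noindent\textbf{Construction of $B$.}
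Call a value of $W$ \emph{forbidden} if $W$ contains the variables of some clause and the value falsifies that clause. The matrix $B$ has a column $(W,\sigma)$ for each window $W$ of $\cS$ and each value $\sigma$ of $W$ that is not forbidden. We identify a vector $\bx$ with the measures $\mu_W(\sigma)=x_{W,\sigma}$, which are zero on forbidden values.

The rows come in blocks. The block of a window $W$ expresses the equation
\begin{equation}\label{eq:rowW}
\sum_\sigma\mu_W(\sigma)=1 .
\end{equation}
The block of a link $(W,V)$ expresses, for each form $f\in V$, the equation
\begin{equation}\label{eq:rowL}
\sum_{\sigma:\,\sigma(f)=1}\mu_W(\sigma)+\sum_{\tau:\,\tau(f)=0}\mu_V(\tau)=1 .
\end{equation}
All coefficients are 0 or 1, even when $W=V$. Within each block, repeat the equations equally often so that the block has exactly $2^{r+4}$ rows.

Let $k$ be the number of windows and $b$ the number of blocks. Then $k\le b\le3|\cS|\le n^{O(1)}$, and $p\le m=b\,2^{r+4}\le n^{O(1)}L^{1+\alpha}$. The construction is deterministic and takes polynomial time for fixed $\alpha$ and $D$.

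\medskip\noindent\textbf{Analysis of $B$.}

\begin{lemma}\label{lem:complete}
If $\phi$ is satisfiable, then $B\bx^*=\be$ for some $k$-sparse Boolean $\bx^*$.
\end{lemma}
\begin{proof}
For each window, select the column given by the restriction of a fixed satisfying assignment. These values are not forbidden, and \eqref{eq:rowW} holds. In \eqref{eq:rowL}, one of the two sums is 1 and the other is 0.
\end{proof}

\begin{lemma}\label{lem:sound}
There is a constant $c_2=c_2(\alpha)$ such that, with $\xi=n^{-c_2}L^{-1-\alpha}$, the following holds. If some $L$-sparse $\bx$ has $\|B\bx-\be\|^2\le\xi m/b$, then $\phi$ is satisfiable.
\end{lemma}
\begin{proof}
The mean squared residual in every block is at most $\xi$. Let $y_W$ be the residual (left side minus right side) of \eqref{eq:rowW}, so that $|y_W|\le\sqrt\xi$. Fix a link $(W,V)$, and let $y_f$ be the residual of \eqref{eq:rowL}. The measure $\omega=\pi_V\mu_W-\mu_V$ is $L$-sparse and satisfies
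\[
\sum_\tau\omega(\tau)=y_W-y_V,\qquad\sum_{\tau:\,\tau(f)=1}\omega(\tau)=y_f-y_V .
\]
Hence $\sum_\tau(-1)^{\tau(f)}\omega(\tau)=y_W+y_V-2y_f$. Parseval's identity gives
\[
\sum_\tau\omega(\tau)^2=\E_{f\in V}(y_W+y_V-2y_f)^2\le16\xi .
\]
By H\"older's inequality and the identity $2/\gamma-1=1+\alpha$,
\[
\ms{\omega}\le L^{1-\gamma/2}(16\xi)^{\gamma/2}=(16\,n^{-c_2})^{\gamma/2}=:\eta .
\]
So $\mu$ is an $(L,\eta)$-solution of $\cS$. Choose $c_2\ge1$ large enough that $n^{c_1}\eta\le1/(8n)$, and let $\nu$ be as in \eqref{eq:global}.

For a clause $\psi$, let $\nu_\psi$ be the part of $\nu$ on the assignments that falsify $\psi$. Its marginal on $U_{\psi,s}$ is the part of $\pi_{U_{\psi,s}}\nu$ on the values that falsify $\psi$. The measure $\mu_{U_{\psi,s}}$ vanishes on those values, so this marginal has mass at most $1/(8n)$ by \eqref{eq:global}. Lemma~\ref{lem:iso}(a) now gives $\ms{\nu_\psi}\le1/(6n)$.

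Suppose that $\phi$ is unsatisfiable. Then every assignment falsifies one of the at most $n$ clauses, and so $\ms{\nu}\le1/6$. For any $W=U_{\psi,s}$, \eqref{eq:global} gives $\ms{\mu_W}\le1/6+1/(8n)<1/2$. But $\ms{\mu_W}\ge|1+y_W|^\gamma\ge1/2$, a contradiction.
\end{proof}

Choose $c$ so that $n^c\ge b\,n^{c_2}$ and $m\le n^cL^{1+\alpha}$. This choice depends only on $\alpha$, and it makes $m/\Gamma\le\xi m/b$. Lemmas~\ref{lem:complete} and \ref{lem:sound} now prove Proposition~\ref{prop:core}.\qed

\subsection{Proof of Proposition \ref{prop:amp}}\label{sec:amp}

\begin{proof}
The idea is to make most rows trivial to fit, but only by scaling the original problem up until its error is too large to bear.

The unknowns are $\bx\in\R^p$ and $u_{j,i}$ for $0\le j\le J$ and $1\le i\le n$. Abbreviate $s_j=\sum_iu_{j,i}$. The rows of $B'$ fall into $J+2$ groups:
\begin{align*}
\text{group }0:&& u_{0,i}&=1&&(1\le i\le n),\\
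\text{group }j,\ 1\le j\le J:&& s_{j-1}+u_{j,i}&=1&&(1\le i\le n),\\
\text{group }J+1:&& (B\bx)_i+s_J&=1&&(1\le i\le m).
\end{align*}
All coefficients are 0 or 1. Put $w=nm$. Within each group, repeat the equations equally often, so that group 0 has $nw$ rows and every other group has $w$ rows.

Given $\bx^*$, set $u_{0,i}=1$, then $u_{j,i}=1-s_{j-1}$, and finally $\bx=(1-s_J)\bx^*$. This solves all the equations. By induction, $1+|s_j|\le(2n)^{j+1}$. This proves part 1.

For part 2, consider an $L$-sparse $\bx'$. We may assume that its squared error is at most $m'\le2nw$. The mean squared residual in each of the groups $1,\dots,J+1$ is then at most $2n$. The hypothesis, rescaled, gives
\[
\|B\bx-(1-s_J)\be\|^2\ge(1-s_J)^2\,m/n^J ,
\]
so the last group yields $|s_J|\le1+\sqrt{2n}\,n^{J/2}$. Averaging the equations of group $j$ yields $|s_{j-1}|\le|s_j|/n+1+\sqrt{2n}$. Together these give
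\[
|s_0|\le|s_J|/n^J+2(1+\sqrt{2n})\le3(1+\sqrt{2n})\le8\sqrt n .
\]
The mean squared residual in group 0 is therefore at least $(1-s_0/n)^2\ge1-16/\sqrt n$. That group contains a fraction $n/(n+J+1)\ge1-1/\sqrt n$ of the rows, and the claim follows.
\end{proof}

\section{The Statistical Problem}

\subsection{Motivation and Prior Work}

The quantity $\E\|B(\bx-\bx^*)\|^2$ is the prediction risk. Exhaustive search over supports of size $k$ has risk $O(k\log p)$ \cite{FG}, and least squares on all columns has risk at most $p$. Neither bound grows with the number $m$ of observations. The zero vector, which ignores the data, has risk exactly $m$ on our inputs. Theorem~\ref{thm:noisy} says that an efficient estimator restricted to $kp^{1-\delta}$ variables cannot beat the zero vector by a constant factor in the worst case.

Zhang, Wainwright, and Jordan \cite{ZWJ} proved a lower bound on the risk of efficient estimators in terms of the restricted eigenvalue constant, but only for estimators that output $k$-sparse vectors. Foster, Karloff, and Thaler \cite{FKT} transferred their two bounds for \SR\ to the noisy problem. We use their reduction, and like them we assume that a randomized algorithm can sample $N(0,1)$ variables exactly.

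\subsection{Proof of Theorem \ref{thm:noisy}}

\begin{proof}
Given $(B,k)$, sample $\boldsymbol{\eps}$ and run the supposed algorithm, under a clock, on $(B,k,\be+\boldsymbol{\eps})$. If $B\bx^*=\be$, this input has the correct distribution, and $B(\bx-\bx^*)=B\bx-\be$.

For the first claim, use the instances of Theorem~\ref{thm:main}. If $\phi$ is satisfiable, Markov's inequality shows that the output has squared error at most $(1-\delta/2)m$ with probability at least $\delta/2$. If $\phi$ is unsatisfiable and $p$ is large, no $kp^{1-\delta}$-sparse vector has so small an error. Repeating $O(1/\delta)$ times and testing each output decides 3SAT.

For the second claim, use Theorem~\ref{thm:boolean} with $\delta/2$ in place of $\delta$. If $\phi$ is satisfiable, the squared error exceeds $m/p^{\theta+\delta/2}$ with probability at most $p^{-\delta/2}$. If $\phi$ is unsatisfiable, every $kp^\theta$-sparse vector exceeds that bound.
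\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} E.~Amaldi and V.~Kann. On the approximability of minimizing nonzero variables or unsatisfied relations in linear systems. \emph{Theoretical Computer Science}, 209:237--260, 1998.

\bibitem{ABSS} S.~Arora, L.~Babai, J.~Stern, and Z.~Sweedyk. The hardness of approximate optima in lattices, codes, and systems of linear equations. \emph{Journal of Computer and System Sciences}, 54(2):317--331, 1997.

\bibitem{BGIKS} R.~Berinde, A.~Gilbert, P.~Indyk, H.~Karloff, and M.~Strauss. Combining geometry and combinatorics: a unified approach to sparse signal recovery. In \emph{Allerton Conference}, 2008.

\bibitem{DT} R.~DeVore and V.~Temlyakov. Some remarks on greedy algorithms. \emph{Advances in Computational Mathematics}, 5:173--187, 1996.

\bibitem{DKRS} I.~Dinur, G.~Kindler, R.~Raz, and S.~Safra. Approximating CVP to within almost-polynomial factors is NP-hard. \emph{Combinatorica}, 23(2):205--243, 2003.

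\bibitem{FG} D.~Foster and E.~George. The risk inflation criterion for multiple regression. \emph{Annals of Statistics}, 22(4):1947--1975, 1994.

\bibitem{FKT} D.~Foster, H.~Karloff, and J.~Thaler. Variable selection is hard. In \emph{COLT}, pages 696--709, 2015. arXiv:1412.4832.

\bibitem{GUV} V.~Guruswami, C.~Umans, and S.~Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{Journal of the ACM}, 56(4), 2009.

\bibitem{HS} I.~M. Hair and A.~Sahai. Resolving the hardness of approximation factor for the Euclidean shortest vector problem and more. Preliminary draft, arXiv:2612.12869, 2026.

\bibitem{LMW} H.~Lin, V.~Mirrokni, and D.~P. Woodruff. The condition-number barrier in sparse least squares. arXiv:2608.02588, 2026.

\bibitem{Nat} B.~K. Natarajan. Sparse approximate solutions to linear systems. \emph{SIAM Journal on Computing}, 24(2):227--234, 1995.

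\bibitem{NT} D.~Needell and J.~Tropp. CoSaMP: iterative signal recovery from incomplete and inaccurate samples. \emph{Applied and Computational Harmonic Analysis}, 26(3):301--321, 2009.

\bibitem{OAI} OpenAI. Closest vector problem. Chapter 7 of a technical report, August 2026.

\bibitem{Shoup} V.~Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Mathematics of Computation}, 54:435--447, 1990.

\bibitem{Song} Z.~Song. Hardness of Euclidean closest vector within $n^{1/2-\epsilon}$ and binary nearest codeword within $n^{1-\epsilon}$. Cryptology ePrint Archive, Paper 2026/1655.

\bibitem{ZWJ} Y.~Zhang, M.~Wainwright, and M.~Jordan. Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. In \emph{COLT}, 2014. arXiv:1402.1918.

\end{thebibliography}

\appendix

\section{Linear Hash Maps from Parvaresh--Vardy Codes}\label{app:guv}

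We derive Lemma~\ref{lem:guv} from the following theorem.

\begin{theorem}[{\cite[Theorem 3.3]{GUV}}]
Let $E$ be an irreducible polynomial of degree $a$ over $\F_q$, and let $w\ge2$ and $t\ge1$ be integers. For a polynomial $f$ over $\F_q$ of degree less than $a$, put $f_i=f^{w^i}\bmod E$. For $s\in\F_q$, put
\[
H_s(f)=(f_0(s),f_1(s),\dots,f_{t-1}(s)).
\]
Then every set $X$ of at most $w^t$ such polynomials satisfies
\[
\sum_{s\in\F_q}|H_s(X)|\ge\big(q-(a-1)(w-1)t\big)\,|X| .
\]
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:guv}]
Note that $T\ge2$. Let $w$ be the least power of 2 that is at least $(2T)^{1/\alpha}$. Let $q$ be the least power of 2 that is at least $wT$, and let $t=\lceil\log K'/\log w\rceil$. Then $w^t\ge K'$, and
\[
awt\le aw\lceil\log K'\rceil=\eps wT\le\eps q .
\]
So the theorem gives capacity $K'$ and error $\eps$. Since $q$ and $w$ are powers of 2, each $H_s$ is $\F_2$-linear. Restrict it to the polynomials with coefficients in $\F_2$, which form a copy of $\F_2^a$.

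The number of maps is $q\le2wT\le w^{1+\alpha}=T^{O(1)}$. The number of output bits is
\[
t\log q\le(1+\alpha)\,t\log w\le(1+\alpha)(\log K'+\log w)=(1+\alpha)\log K'+O(\log T).
\]
In characteristic 2, the field $\F_q$ and the polynomial $E$ can be constructed deterministically in time polynomial in $a$ and $\log q$ \cite{Shoup}. The matrices of the maps can then be computed in time $T^{O(1)}$.
\end{proof}

\end{document}
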